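# Sharp rates of convergence to the physical measure of a Cherry flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Cherry flow with positive divergence at its saddle has a physical measure supported on the quasi-minimal set. We determine, up to multiplicative constants, the maximal deviation of ergodic integrals from their mean on an open set of full area. This is done for every eigenvalue ratio $\ell>1$ and every irrational rotation number. The convergence is always at least polynomially fast, even for Liouville rotation numbers. For $\ell>2$ the optimal rate is $(\log T)/T$, and there is a phase transition at $\ell=2$. We also identify the basin exactly and show that its complement has Hausdorff dimension one.

## 1. Introduction

### Setting

A *Cherry flow* is the flow $\phi_t$ of a $C^\infty$ vector field $X$ on the flat torus with exactly two zeros, a hyperbolic saddle $p_s$ and a hyperbolic source $p_r$, and with no periodic or homoclinic orbit. Let $\lambda_1>0>\lambda_2$ be the eigenvalues at $p_s$. We assume $\Delta=\lambda_1+\lambda_2>0$ and put
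$$\ell=\lambda_1/|\lambda_2|>1,\qquad \sigma=1/\ell .$$

We use the standard description of these flows [MSMM, SV]. There is a smooth closed transversal $\Sigma=\mathbb R/\mathbb Z$ that meets every orbit except $p_s$, $p_r$ and one separatrix from $p_r$ to $p_s$. One point $0\in\Sigma$ tends to $p_s$ without returning. The return map is an orientation-preserving diffeomorphism $g:\Sigma\setminus\{0\}\to\Sigma\setminus U$, where $U$ is a nondegenerate closed arc. The return time is $\tau$, with $\tau(0)=\infty$.

Extend $f=g^{-1}$ by $f(U)=\{0\}$. A monotone map $h$ with $h(0)=0$ semiconjugates $f$ to the rotation by an irrational number $\rho=[0;a_1,a_2,\dots]$. Its denominators are $q_0=1$, $q_1=a_1$, $q_{n+1}=a_{n+1}q_n+q_{n-1}$.

Let $\mu$ be the invariant probability with $h_*\mu=\mathrm{Leb}$. Saghin and Vargas [SV] proved that $\tau\in L^1(\mu)$. Let $\nu$ be the normalized suspension of $\mu$. Its basin $B(\nu)$ is the set of $x$ for which
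$$m_T(x)=\frac1T\int_0^T\delta_{\phi_tx}\,dt\longrightarrow\nu .$$
The set $\mathcal W=\bigcup_{t\in\mathbb R}\phi_t(\operatorname{int}U)$ is open and has full area ([GJSTV]; see also Lemma 3).

### Previous results

Saghin and Vargas [SV] proved that $B(\nu)$ has full area when $\ell>2$ and $\rho$ is of bounded type. Palmisano [P1] proved this for $\ell>1$ with $\rho$ of bounded type, and for $\ell\ge3$ with any $\rho$. Yang [Y] removed all these restrictions: $B(\nu)$ has full area for every $\ell>1$ and every $\rho$, even for $C^1$ flows. To my knowledge this is the best result so far. It gives no rate of convergence and does not identify the basin. The recent paper [MP] addresses a different question, the construction of Cherry flows in higher genus.

A related problem is whether $f$ has *bounded geometry*, meaning
$$\inf_n|f^{q_n}(0)|/|f^{q_{n-2}}(0)|>0,$$
where $|x|$ is the distance from $x$ to $0$. This fails for $\ell\le2$. It is known for $\ell>2$ with $\rho$ of bounded type, and for $\ell\ge3$ with any $\rho$ [GJSTV, P2, P3].

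### New results

Let $W_1$ be the Wasserstein distance and define
$$E_T(x)=\sup_{0<t\le T}t\,W_1(m_t(x),\nu)=\sup_{t\le T}\ \sup_{\operatorname{Lip}\psi\le1}\Big|\int_0^t\psi(\phi_ux)\,du-t\,\nu(\psi)\Big| .$$
Put $b_n=\sigma+\sigma^2+\dots+\sigma^{a_n}$ and
$$\Lambda_0=\Lambda_1=1,\qquad \Lambda_{n+1}=b_{n+1}\Lambda_n+\sigma^{a_n}\Lambda_{n-1}.$$
Let $n(T)=\max\{n:q_n\le T\}$ and
$$R_n=\begin{cases}n,&\ell>2,\\ \sum_{k=1}^n(n+1-k)\min\{a_k,\log(k+1)\},&\ell=2,\\ \Lambda_n,&1<\ell<2,\end{cases}
\qquad \mathcal R(T)=\log T+R_{n(T)} .$$
We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants.

**Theorem A.** *For every Cherry flow with $\ell>1$ and every $x\in\mathcal W$,*
$$E_T(x)\asymp\mathcal R(T)\qquad(T\to\infty).$$
*The lower bound is attained by the single observable $\operatorname{div}X$. In particular, with no condition on $\rho$:*

1. *If $\ell>2$, then $E_T(x)\asymp\log T$.*
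2. *If $\ell=2$, then $E_T(x)=O((\log T)^2\log\log T)$.*
3. *If $1<\ell<2$, then $E_T(x)=O(T^\beta)$, where $\beta=\dfrac{\log(1/(\ell-1))}{\log(\sqrt\ell/(\ell-1))}<1$.*

For example, if all $a_k=1$, the three orders are exactly $\log T$, $(\log T)^2$ and $T^{\beta_0}$, where
$$\beta_0=\log\frac{1+\sqrt{1+4\ell}}{2\ell}\Big/\log\frac{1+\sqrt5}2 .$$

The next theorem covers all orbits, including those in the quasi-minimal set. Put
$$D_T(x)=\max_{0\le t\le T}\log^+\frac1{\operatorname{dist}(\phi_tx,p_s)} .$$

**Theorem B.** *There are $c,C>0$ such that, for all $x\in\Sigma$ and $T\ge2$,*
$$cD_T(x)-C\le E_T(x)\le C\big(D_T(x)+\log T\big).$$
*The basin is*
$$B(\nu)=\Big\{x\ne p_r:\ \lim_{t\to\infty}\tfrac1t\log\operatorname{dist}(\phi_tx,p_s)=0\Big\},$$
*and its complement has Hausdorff dimension exactly $1$.*

**Theorem C.** *For every $\ell>1$ and every irrational $\rho$, we have $-\log|f^{q_n}(0)|\asymp R_n$. If $\ell>2$, then $f$ has bounded geometry.*

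Theorem C closes the range $2<\ell<3$ left by [P3], for return maps of smooth flows. All three theorems concern $C^\infty$ flows, the class studied in [SV, P1].

The proof builds on several known ideas.

- Cross-ratio estimates for these maps, and a one-sided form of the recursion for $\Lambda_n$ in bounded type, appear in [GJSTV] and underlie [P1].
- The use of the divergence as an observable comes from [Y].
- Lemmas 6(b) and 9 adapt the eventual sign of the Schwarzian and Yoccoz's almost parabolic lemma from critical circle maps [FM]. A related parabolic estimate appears in [SV, §4].
- Splitting a Birkhoff sum at its closest return is standard; compare [MMY].

Constants $c,C>0$ depend only on the flow and the transversal, unless they carry a subscript $x$. Statements indexed by $n$ are made for all sufficiently large $n$.

## 2. Preliminaries

### 2.1. The comparison sequences

We have $\sigma\le b_n\le1/(\ell-1)$ and
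$$(\ell-1)b_n+\sigma^{a_n}=1. \tag{2.1}$$
Put $\Lambda_n^*=\Lambda_n+\sigma^{a_n}\Lambda_{n-1}$. Since $\Lambda_n\ge\sigma\Lambda_{n-1}$, we have $\Lambda_n\le\Lambda_n^*\le2\Lambda_n$ and $\Lambda_{n+1}\asymp\Lambda_n$. By (2.1),
$$\Lambda^*_{n+1}=\Lambda^*_n+(2-\ell)b_{n+1}\Lambda_n .$$
Thus $\Lambda_n/\Lambda_k$ grows exponentially in $n-k$ if $\ell<2$ and decays exponentially if $\ell>2$. If $\ell=2$, then $\Lambda_n\asymp1$.

For $\ell<2$ the same identity gives $\Lambda_n\le C(\ell-1)^{-n}$. Induction using $b_n\le\sigma a_n$ gives $\Lambda_n\le C\sigma^{n/2}q_n$. Multiplying these bounds with exponents $1-\beta$ and $\beta$ yields $\Lambda_n\le Cq_n^\beta$. Since $q_{n+2}\ge2q_n$, we also have $n(T)=O(\log T)$. So items 1–3 of Theorem A follow from its main assertion, and $\mathcal R(T)=o(T)$.

Define
$$\Theta_n=\begin{cases}1,&\ell>2,\\ \sum_{k=1}^n\min\{a_k,\log(k+1)\},&\ell=2,\\ \Lambda_n,&\ell<2.\end{cases}$$
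Then
$$\Theta_{n+1}\asymp\Theta_n,\qquad \sum_{k\le n}\Theta_k\asymp R_n\asymp R_{n+1}. \tag{2.2}$$
In particular $\mathcal R$ is comparable to an increasing function, and $\mathcal R(2T)\asymp\mathcal R(T)$.

### 2.2. Passing the saddle

Identify $\Sigma\setminus\{0\}$ with $(0,1)$ and put $\kappa=\sigma/2$.

**Lemma 1.**

(a) *$\log g'(x)=(\sigma-1)\log(x(1-x))+\zeta(x)$, where $|\zeta^{(k)}(x)|\le C|x|^{\kappa-k}$ for $k=1,2$.*

(b) *$\tau(x)=\lambda_1^{-1}\log(1/|x|)+O(1)$ and $\inf\tau>0$.*

(c) *Let $\psi$ be $1$-Lipschitz with $\psi(p_s)=0$. Then $\int_0^{\tau(x)}|\psi(\phi_tx)|\,dt\le C$ on $\Sigma$. The function $\Psi(x)=\int_0^{\tau(x)}\psi(\phi_tx)\,dt$ is locally Lipschitz on $(0,1)$, and $|\Psi'(x)|\le C|x|^{\kappa-1}$ almost everywhere.*

(d) *If $x\in\Sigma$ and $0\le T\le\tau(x)$ is finite, then $1+D_T(x)\asymp1+T$.*

*Proof.* Only points near $0$ matter, and the two sides are treated alike. We use the finitely smooth normal form of a saddle [IY]. In suitable $C^5$ coordinates on $[-1,1]^2$, the field $X$ is a positive $C^4$ function $\eta$, with $\eta(0)=\lambda_1$, times the field
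$$\dot z_1=z_1,\qquad \dot z_2=-z_2\big(\sigma+G(w)\big),\qquad w=z_1^iz_2^j .$$
Here $G=0$ if $\sigma$ is irrational. If $\sigma=i/j$, then $G$ is a polynomial with $G(0)=0$, and $\dot w=-jwG(w)=O(w^2)$.

The orbit of $(y,1)$ reaches $z_1=1$ at time $L=\log(1/y)$. In the resonant case $|w|\le Cy$ for complex times $|r|\le2L$, also when $y$ is replaced by a complex number within distance $y/2$. In both cases the orbit is therefore
$$z(r,y)=\big(ye^r,\ e^{-\sigma r+\epsilon(r,y)}\big),$$
with $\epsilon$ holomorphic and $O(yL)$ on this domain.

By Cauchy's estimates, the exit map is $y^\sigma e^{\epsilon_0(y)}$ with $\epsilon_0^{(k)}=O(y^{1-k}L)$. The map $g$ is obtained by composing it on both sides with $C^4$ diffeomorphisms. This gives (a).

The formula for $z$ gives $\int_0^L|z|\,dr\le C$. Since the true time is $dt=dr/\eta$, we get (b) and the first part of (c). For (d), use $|z(r,y)|\ge ce^{-\sigma r}$ and $|z(r/2,y)|\le Ce^{-\sigma r/2}$ for $0\le r\le L$. These bounds also hold for $y=0$.

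Finally put $\tilde\psi=\psi/\eta$. The local contribution to $\Psi$ is
$$\int_0^{L/2}\tilde\psi(z(r,y))\,dr+\int_0^{L/2}\tilde\psi(z(L-r,y))\,dr .$$
The total $y$-derivatives of the two integrands are $O(e^r+Le^{-\sigma r})$ and $O(y^{-1}e^{-\sigma(L-r)})$. The moving endpoint contributes $O(|z(L/2,y)|/y)$. The derivative is thus $O(y^{\kappa-1})$. The two regular parts of the orbit contribute $O(y^{\sigma-1})$. ∎

Let $\Gamma(t)$ be the length of the $g$-image of the arc of length $t$ on a given side of $0$. By (a), $\Gamma(t)/t^\sigma$ has a positive limit at $0$, and
$$\Gamma(t)\asymp t\Gamma'(t)\asymp t^\sigma\qquad(0<t\le1-|U|). \tag{2.3}$$
Also by (a), the Schwarzian derivative $\mathcal Sg=g'''/g'-\frac32(g''/g')^2$ is asymptotic to $\frac12(1-\sigma^2)|x|^{-2}$ at $0$. Hence
$$\mathcal Sg(x)\ge c|x|^{-2}-C. \tag{2.4}$$

### 2.3. Cross-ratios

Let $A,B$ be disjoint closed intervals in an arc. Let $M$ be the interval between them and $Z=A\cup M\cup B$. Put
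$$\chi(A,B)=\frac{|A||B|}{|M||Z|},\qquad P(A,B)=\log(1+\chi(A,B))=\int_A\int_B\frac{dx\,dy}{(x-y)^2}.$$
For an interval on one side of $0$ whose endpoints are at arc distances $t<t'$ from $0$, put $\theta(A)=\log(t'/t)$. Let $\omega$ be the finite measure $|x|^{\kappa-1}dx$.

**Lemma 2.** *If $0\notin Z$, then*
$$\log\chi(gA,gB)\ge\log\chi(A,B)-C\omega(Z).$$
*For each $\eta>0$ there is $\gamma>0$ such that $\gamma$ can be added to the right side whenever $Z$ lies in $(0,\frac12)$ or $(-\frac12,0)$ and $\theta(A),\theta(B)\ge\eta$.*

*Proof.* Let $g_0'(x)=(x(1-x))^{\sigma-1}$. The function $(g_0')^{-1/2}$ is concave, so $\mathcal Sg_0\ge0$ and $g_0$ does not decrease $\chi$. We have $g'=g_0'e^\zeta$, and the oscillation of $\zeta$ on $Z$ is at most $C\omega(Z)$. Comparing the four image lengths under $g$ and $g_0$ proves the first assertion.

For the second, compare $g$ in the same way with $t\mapsto t^\sigma$. Let $\alpha,\alpha',\alpha''$ be half of $\theta(A),\theta(B),\theta(M)$. The cross-ratio of the images under $t\mapsto t^z$ is
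$$\chi_z=\frac{\sinh(z\alpha)\sinh(z\alpha')}{\sinh(z\alpha'')\sinh(z(\alpha+\alpha'+\alpha''))}.$$
The function $F(y)=y\coth y$ is increasing and strictly convex on $[0,\infty)$. For $\sigma\le z\le1$ it follows that
$$z\,\partial_z\log\chi_z\le F(z\alpha)+F(z\alpha')-F(0)-F(z\alpha+z\alpha')\le2F(\tfrac{\sigma\eta}2)-F(0)-F(\sigma\eta)<0 .$$
Integrate over $[\sigma,1]$. ∎

We use the Koebe principle in the following form ([MS, Theorem IV.1.2], applied to the inverse map). Suppose a $C^1$ diffeomorphism $F$ of an interval $Z$ satisfies $\chi(FA,FB)\ge c\chi(A,B)$ for all pairs in $Z$. If both components of $Z\setminus J$ have length at least $c|J|$, then $F'(x)/F'(y)$ is bounded on the interval $J$ by a constant depending only on $c$.

### 2.4. Combinatorics

The *gaps* $I_k=g^{k-1}(U)$, $k\ge1$, are disjoint closed arcs with $h(I_k)=-k\rho$. Together with the points $f^k(0)$, they are ordered like an orbit of the rotation. The following facts come from this ordering.

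Let $u_n<w_n$ be the arc distances from $0$ to the endpoints of $I_{q_n}$, on the side where this gap is a closest return. Put $\theta_n=\log(w_n/u_n)$. Let $x_n$ be the arc distance from $0$ to $f^{q_n}(0)$, which is on the opposite side.

At *level $n$* we write $q=q_n$, $\bar q=q_{n-1}$ and $a=a_{n+1}$. We use the signed coordinate $t$ centred at $0$ in which
$$I_q=[-w_n,-u_n],\qquad I_{\bar q}=[u_{n-1},w_{n-1}].$$
Then
$$0<u_{n+1}<w_{n+1}<x_n<u_{n-1}. \tag{2.5}$$

Put $V_n=(0,w_{n-1}]$. The arcs $g^kV_n$, $0\le k<q$, are disjoint. The closed arcs $I_k\cup g^kV_n$, $1\le k<q$, run from $I_k$ to $I_{k+\bar q}$. They avoid $0$ and cover each point at most twice. By Lemma 2,
$$\chi(g^kA,g^kB)\ge c\,\chi(A,B)\qquad(A,B\subset U\cup gV_n,\ 0\le k<q). \tag{2.6}$$

The map $H=H_n=g^q|_{V_n}$ is increasing and satisfies
$$H(0^+)=-u_n,\qquad H(x_n)=0,\qquad H(t)<t .$$
The gaps $A_j=I_{\bar q+jq}=H^j(I_{\bar q})$, $0\le j\le a$, lie in $V_n$ in decreasing order. Those with $j<a$ lie to the right of $x_n$, and $A_a=I_{q_{n+1}}$.

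Finally put $Y_n=(-u_n,u_{n-1})$. The first return map to $Y_n$ is $g^q$ on its positive part and $g^{\bar q}$ on its negative part. Moreover $Y_n\setminus Y_{n+1}=[u_{n+1},u_{n-1})$.

## 3. Lower bounds for the gaps

At level $n$ put $P_j=P(I_q,A_j)$ for $0\le j\le a$. In the integral defining $P_j$, we can enlarge either interval to a half-line, or use $(x+y)^2\ge4xy$. This gives
$$P_j\le\theta(A_j),\qquad \sum_{j=0}^aP_j\le\theta_n,\qquad P_j\le\tfrac14\theta_n\theta(A_j). \tag{3.1}$$

**Lemma 3.** *We have $\inf\theta_n>0$ and $\theta_{n-1}\le C\theta_n$. Moreover $\sum_{k<q_n}|g^kV_n|\to0$, and the gaps have full Lebesgue measure in $\Sigma$.*

*Proof.* For $A=[t,t']\subset V_n$ we have $\chi(U,gA)\ge|U|\,(\Gamma(t')/\Gamma(t)-1)$. Use (2.3), (2.6) and the inequality $\log(1+cy)\ge c\log(1+y)$ for $c\le1$. We get a constant $c_0>0$ such that
$$P(I_k,g^kA)\ge c_0\theta(A)\qquad(1\le k\le q). \tag{3.2}$$
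In particular $P_j\ge c_0\theta(A_{j-1})$, and so $\theta_n\ge c_0\theta_{n-1}$.

If $\theta_n\le4c_0$, the last inequality of (3.1) gives $\theta(A_{j-1})\le\theta(A_j)$ for all $j$. Then $\theta_{n+1}\ge\theta_{n-1}$. Otherwise $\theta_{n+1}\ge c_0\theta_n>4c_0^2$. Thus $\theta_{n+1}\ge\min\{\theta_{n-1},4c_0^2\}$, and $\inf\theta_n>0$.

Now (3.2) with $A=I_{\bar q}$ gives $\chi(I_k,I_{k+\bar q})\ge c$. Hence $|g^kV_n|\le C|I_{k+\bar q}|$ for $1\le k<q$. This also holds for $k=0$, because $\theta_{n-1}\ge c$. Therefore
$$\sum_{k<q}|g^kV_n|\le C\sum_{k\ge\bar q}|I_k|\to0 .$$
The arcs $g^kV_n$ ($k<q_n$) and $g^kV_{n+1}$ ($k<q_{n-1}$) cover the complement of the gaps, apart from $0$. So this complement is null. ∎

Put $\xi_n=\min\{a_{n+1},\log(e+\theta_{n-1})\}\ge1$.

**Lemma 4.** *There are $\gamma>0$ and $\epsilon_n\to0$ such that*
$$\theta_n\ge b_{n+1}\theta_{n-1}+\sigma^{a_n}\theta_{n-2}+\gamma\xi_{n-1}-\epsilon_n\xi_n .$$

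*Proof.* Fix $k$. The map $g^{k-1}$ is a diffeomorphism near $U$, the ratio $\Gamma(t)/t^\sigma$ converges, and $|V_n|\to0$. Therefore
$$P(I_k,g^kA)=\sigma\theta(A)+o(1)$$
as $n\to\infty$, uniformly in $A\subset V_n$. This remains true for a sequence $k=k_n\le q_{n-2}$ tending to infinity slowly enough.

By Lemma 3 and the absolute continuity of $\omega$,
$$\sum_{k_n\le k<q}\omega(I_k\cup g^kV_n)\to0 .$$
Apply Lemma 2 at the steps $k_n\le k<q$. Since $P$ is an increasing $1$-Lipschitz function of $\log\chi$, we get $P_j\ge\sigma\theta(A_{j-1})-o(1)$, uniformly in $j$. With (3.1), this gives a sequence $\epsilon_n'\to0$ such that
$$\theta(A_j)\ge P_j\ge\sigma^j\theta_{n-1}-\epsilon'_n\qquad(1\le j\le a). \tag{3.3}$$
At level $n-1$, the last of these inequalities says that
$$P_0\ge\sigma^{a_n}\theta_{n-2}-o(1).$$

We next improve the bound for $P_1$. Let $\eta=\frac\sigma2\inf\theta_k$, and let $j_1$ be the largest $j\le a_n$ with $\sigma^j\theta_{n-2}\ge2\eta$. Then $j_1\ge\max\{1,c\xi_{n-1}\}$. By (3.3) at level $n-1$, the gaps $I_{q_{n-2}+j\bar q}$ with $0\le j\le j_1$ have $\theta\ge\eta$. They all lie in $V_{n-1}$.

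Take $A=I_{\bar q}$ in the argument above. The second part of Lemma 2 applies at the $j_1$ steps $k=q_{n-2}+j\bar q$, $0\le j<j_1$. So $\log\chi$ increases by at least $c\xi_{n-1}-o(1)$ between the steps $k_n$ and $q$. The initial value of $\chi$ is bounded below, and $dP/d\log\chi=\chi/(1+\chi)$. Hence
$$P_1\ge\sigma\theta_{n-1}+\gamma\xi_{n-1}-o(1).$$

Since $P_j\ge0$, the loss in (3.3) is at most $\min\{\epsilon'_n,\sigma^j\theta_{n-1}\}$. At most $C\xi_n$ indices $j\le a$ have $\sigma^j\theta_{n-1}\ge1$. For the other indices, bound the loss by $(\epsilon_n'\sigma^j\theta_{n-1})^{1/2}$; these terms sum to $O(\sqrt{\epsilon_n'})$. The total loss is thus $o(1)\xi_n$. The lemma follows from $\theta_n\ge\sum_jP_j$. ∎

**Proposition 5.** *We have $\theta_n\ge c\Theta_n$ and $\log(1/u_n)\ge cR_n$.*

*Proof.* For $\ell>2$, the first claim is Lemma 3.

Let $\ell<2$ and put $\delta_n=\ell\epsilon_n\xi_n/\theta_{n-1}$, which tends to $0$. Lemma 4 gives
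$$\theta_n\ge(1-\delta_n)(b_{n+1}\theta_{n-1}+\sigma^{a_n}\theta_{n-2}).$$
By induction from a large $n_0$, we get $\theta_n\ge c\Lambda_{n+1}\prod_{k=n_0}^n(1-\delta_k)$. So $\theta_n$ grows exponentially. This implies $\sum\delta_k<\infty$, and hence $\theta_n\ge c\Lambda_n$.

Let $\ell=2$. By (2.1), Lemma 4 says that the increment of $\theta_n+\sigma^{a_{n+1}}\theta_{n-1}$ from $n-1$ to $n$ is at least $\gamma\xi_{n-1}-\epsilon_n\xi_n$. Summing gives
$$\frac\gamma2\sum_{n_0\le k<n}\xi_k\le\theta_n+\theta_{n-1}+\xi_n\le C\theta_n .$$
First, this yields $\theta_n\ge cn$. Then $\xi_k\ge c\min\{a_{k+1},\log(k+2)\}$, and the same inequality yields $\theta_n\ge c\Theta_n$.

By (2.5), $\log(u_{n-2}/u_n)\ge\theta_n$. The second claim follows from (2.2). ∎

## 4. The return maps and the matching upper bounds

By Lemma 3 we can fix $\varepsilon>0$ such that $w_n\ge(1+3\varepsilon)u_n$ for all large $n$. At level $n$ put $v=(1+\varepsilon)u_{n-1}$ and $v'=(1+2\varepsilon)u_{n-1}$.

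**Lemma 6.** *For $0<t\le v$:*

(a) *$H(t)+u_n\asymp tH'(t)\asymp u_n(t/x_n)^\sigma$;*

(b) *$H'''(t)>0$ and $|H''(t)|\le CH'(t)/t$;*

(c) *$\sum_{k<q}|g^kt|^{\kappa-1}(g^k)'(t)\le C/t$.*

*Moreover $u_n\le Cx_n$.*

*Proof.* By (2.3), the interval $g((0,v'])$ has definite space on both sides in $U\cup gV_n$. By (2.6) and the Koebe principle, $g^{k-1}$ has uniformly bounded distortion on it for $1\le k\le q$. Thus $(g^k)'(t)$ is comparable on $(0,v']$ to a constant multiple of $t^{\sigma-1}$, and
$$t\,(g^k)'(t)\asymp|g^k((0,t))|\qquad(0\le k\le q,\ t\le v').$$
Since $H(x_n)+u_n=u_n$, this proves (a), even on $(0,v']$.

By (2.4), the chain rule for the Schwarzian and Lemma 3,
$$\mathcal SH(t)=\sum_{k<q}\mathcal Sg(g^kt)\,\big((g^k)'(t)\big)^2\ge t^{-2}\Big(c-C\sum_{k<q}|g^kV_n|^2\Big)>0 .$$
So $H'''>0$ on $(0,v']$. On $Z_t=[tv/v',\,tv'/v]$ the function $H'$ is convex and comparable to $H'(t)$. This proves (b).

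For $k<q$, the arc $g^kZ_t$ avoids $0$ and contains a ball of radius $ct(g^k)'(t)$ about $g^kt$. On this ball $|y|\le2|g^kt|$. Hence $\omega(g^kZ_t)\ge ct(g^k)'(t)|g^kt|^{\kappa-1}$. These arcs are disjoint, which gives (c).

Finally $H'\asymp u_n/x_n$ on $[x_n,(1+\varepsilon)x_n]$. Therefore $cu_n\le H((1+\varepsilon)x_n)<(1+\varepsilon)x_n$. ∎

Put
$$d_n=\log(u_{n-1}/u_n),\qquad r_n=\log(x_n/u_n),$$
so that $d_n\ge r_n\ge-C$.

A *passage* of length $m$ is an orbit $t_j=H^j(t_0)$ with $t_0,\dots,t_{m-1}\in[x_n,u_{n-1}]$. Necessarily $m\le a$. Let $y(t)=\log(1+t/u_n)$. For $t\in[x_n,v]$, Lemma 6 gives $y(Ht)=\sigma(y(t)-r_n)+O(1)$. The errors sum geometrically, so along a passage
$$y(t_j)=\sigma^jy(t_0)-(\sigma+\dots+\sigma^j)r_n+O(1)\le\sigma^j|d_n|+C_0\qquad(j\le m), \tag{4.1}$$
for a constant $C_0\ge1$.

Fix $K\ge e^{2C_0}$ so large that $H(Ku_n)\le Ku_n/2$ whenever $Ku_n\le v$. This is possible by Lemma 6, because $\sigma<1$. If $t_j>Ku_n$, then (4.1) gives $C_0\le y(t_j)/2\le\sigma^j|d_n|$. Consequently
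$$\#\{j:t_j>Ku_n\}\le C\log(e+|d_n|),\qquad \sum_{t_j>Ku_n}y(t_j)\le C|d_n|. \tag{4.2}$$

Now apply (4.1) with $t_0=u_{n-1}$ and $j=a$. Here $t_a=u_{n+1}\le Cx_{n+1}\le Cu_n$, so $\sigma^ad_n=b_{n+1}r_n+O(1)$. Setting $\vartheta_n=\max\{1,d_n/b_{n+1}\}$, we obtain
$$d_n=b_{n+1}\vartheta_n+O(1),\qquad r_n=\sigma^{a_{n+1}}\vartheta_n+O(1). \tag{4.3}$$

Put $\tilde\xi_n=\min\{a_{n+1},\log(e+\vartheta_n)\}$.

**Lemma 7.** *We have $\vartheta_{n+1}\le b_{n+1}\vartheta_n+\sigma^{a_n}\vartheta_{n-1}+C\tilde\xi_n$.*

*Proof.* Let $z=f^{aq}(0)$ and $Q=[z,u_{n-1}]$. The map $g^{\bar q}$ sends the open arc between $0$ and $f^{q_{n+1}}(0)$ onto the interior of $Q$. By Lemma 6(a) at level $n-1$,
$$|Q|\asymp u_{n-1}(x_{n+1}/x_{n-1})^\sigma,\qquad\text{while}\qquad H^a(Q)=[0,u_{n+1}]. \tag{4.4}$$

Each $t_0\in Q$ starts a passage of length $a$. We claim that
$$(H^a)'(t_0)\ge e^{-C\tilde\xi_n}u_n/u_{n-1}. \tag{4.5}$$
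For $j<a$, Lemma 6 gives
$$\pi_j:=H'(t_j)\frac{t_j+u_n}{t_{j+1}+u_n}\asymp1 .$$
By telescoping, it suffices to prove $\prod_{j<a}\pi_j\ge e^{-C\tilde\xi_n}$.

Let $j_0$ be the number of indices $j<a$ with $t_j>Ku_n$. By (4.2), $j_0\le C\tilde\xi_n$. So the first $j_0$ factors and the last factor together are at least $e^{-C\tilde\xi_n}$.

Suppose other factors remain. On $[x_n,\min\{v,Ku_n\}]$ the function $\log H'$ is $(C/u_n)$-Lipschitz. Apply the mean value theorem on the intervals $[t_{j+1},t_j]$, whose total length is at most $Ku_n$. This gives
$$\prod_{j=j_0}^{a-2}\pi_j\asymp\prod_{j=j_0}^{a-2}H'(t_j)\asymp\frac{t_{a-1}-t_a}{t_{j_0}-t_{j_0+1}} .$$
The denominator is at most $Ku_n$. The numerator is at least $cu_n$, because $t_{a-1}\ge x_n>w_{n+1}\ge(1+3\varepsilon)t_a$. This proves (4.5).

From (4.4) and (4.5),
$$\ell d_{n+1}\le\log(x_{n-1}/x_{n+1})+C\tilde\xi_n=d_n+d_{n+1}+r_{n-1}-r_{n+1}+C\tilde\xi_n .$$
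That is, $(\ell-1)d_{n+1}+r_{n+1}\le d_n+r_{n-1}+C\tilde\xi_n$. Substitute (4.3) and use (2.1). ∎

Put $L_n=1+|d_{n-1}|+|d_n|+|d_{n+1}|$. From now on $n_0$ is a fixed, sufficiently large level.

**Proposition 8.** *We have $L_n\le C\Theta_n$. Consequently*
$$\log(1/u_n)\asymp R_n,\qquad \sum_{k=n_0}^nL_k\le CR_n .$$

*Proof.* By Lemma 7, the quantity $\max_{n_0\le k\le n}\vartheta_k/\Lambda_k$ increases by at most $C\tilde\xi_n/\Lambda_{n+1}$ from $n$ to $n+1$. Thus
$$\vartheta_n\le C\Lambda_n+C\sum_{n_0\le k<n}\tilde\xi_k\frac{\Lambda_n}{\Lambda_{k+1}}. \tag{4.6}$$
Lemma 7 also gives the crude bound $\vartheta_n\le C^n$, and so $\tilde\xi_k\le Ck$.

If $\ell<2$, then $\sum k/\Lambda_{k+1}<\infty$, and $\vartheta_n\le C\Lambda_n$.

If $\ell=2$, then (4.6) first gives $\vartheta_n\le Cn^2$. Hence $\tilde\xi_k\le C\min\{a_{k+1},\log(k+2)\}$, and (4.6) gives $\vartheta_n\le C\Theta_n$.

If $\ell>2$, then (4.6) gives $\vartheta_n\le C\log(e+\max_{k<n}\vartheta_k)$. So $\vartheta_n$ is bounded.

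The remaining claims follow from (2.2), (4.3) and Proposition 5. ∎

**Proof of Theorem C.** The first claim follows from $u_{n+1}<x_n<u_{n-1}$. If $\ell>2$, then $d_n$ and $r_n$ are bounded. Hence so is $\log(x_{n-2}/x_n)=d_{n-1}+d_n+r_{n-2}-r_n$. ∎

## 5. Birkhoff sums

Write $S_N\Psi=\sum_{i<N}\Psi\circ g^i$. Since $h\circ g=h-\rho$, every arc $J$ contains $q_n\mu(J)+O(1)$ of any $q_n$ consecutive points of an orbit. Integration by parts gives the Denjoy–Koksma inequality
$$|S_{q_n}\Psi-q_n\mu(\Psi)|\le C\operatorname{Var}\Psi. \tag{5.1}$$

Call $\Psi$ *regular* if it is locally Lipschitz on $(0,1)$, satisfies $|\Psi'(x)|\le|x|^{\kappa-1}$ almost everywhere, and has $\mu(\Psi)=0$. Regular functions have uniformly bounded variation and are uniformly bounded.

In this section, $\Psi$ is either regular or equal to $\log g'$. Let $\Psi_n=S_{q_n}\Psi$ on $(0,v]$. Then
$$|\Psi_n'(t)|\le C/t,\qquad -C(1+|d_n|)\le\Psi_n(t)\le C\big(1+|d_n|+\log^+(u_n/t)\big). \tag{5.2}$$
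For regular $\Psi$ this follows from Lemma 6(c) and (5.1). For $\Psi=\log g'$ it follows from Lemma 6(b) and the formula
$$\log H'(t)=-\sigma r_n+(1-\sigma)\log(u_n/t)+O(1).$$

The next lemma is the reason no arithmetic condition is needed: a long passage spends almost all its time near one point.

**Lemma 9.** *There is $t_*\in(0,v]$ such that every passage of length $m$ at level $n$ satisfies*
$$\sum_{j<m}|\log(t_j/t_*)|\le C\big(L_n+\log(1+m)\big).$$

*Proof.* Rescale so that $u_n=1$, and let $t^+=\min\{v,K\}\asymp1$. For any choice of $t_*\asymp1$, the terms with $t_j>K$ contribute $O(L_n)$, by (4.2). If $t^+<x_n$ there are no other terms, and we take $t_*=t^+$.

Otherwise let $t_*$ minimize the positive function $\delta(t)=t-H(t)$ on $[x_n,t^+]$. At both endpoints $\delta\ge c_1$, for a constant $c_1>0$. Indeed $\delta(x_n)=x_n$. If $t^+=K$, then $\delta(t^+)\ge K/2$. If $t^+=v$, then $H(v)<u_{n-1}$, so $\delta(t^+)\ge\varepsilon u_{n-1}$.

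We claim that
$$\delta(t)\ge c(t-t_*)^2\qquad\text{on }[x_n,t^+].$$
This is clear if $\delta(t_*)\ge c_1/2$. Otherwise $t_*$ is an interior point and $\delta'(t_*)=0$. Since $\delta'''<0$, the function
$$\frac{\delta(t)-\delta(t_*)}{(t-t_*)^2}=\int_0^1(1-s)\,\delta''(t_*+s(t-t_*))\,ds$$
is decreasing. Its value at $t^+$ is at least $c_1/(2K^2)$, which proves the claim.

Thus $t_j-t_{j+1}\ge c(t_j-t_*)^2$ whenever $t_j\le K$. At most $C(1+2^i)$ of these points satisfy $2^{-i}\le|t_j-t_*|<2^{1-i}$. Since $|t_j-t_*|\le K$, each dyadic scale contributes $O(1)$ to $\sum|t_j-t_*|$. There are $O(\log(1+m))$ scales above $1/m$, and the points within $1/m$ of $t_*$ contribute at most $1$. Finally $|\log(t/t_*)|\le C|t-t_*|$ on $[x_n,t^+]$. ∎

**Lemma 10.** *Every passage of length $m$ at level $n$ satisfies*
$$\Big|\sum_{j<m}\Psi_n(t_j)\Big|\le C\big(L_n+\log(1+m)\big).$$

*Proof.* By (5.2) and Lemma 9,
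$$\sum_{j<m}\Psi_n(t_j)=m\Psi_n(t_*)+O\big(L_n+\log(1+m)\big). \tag{5.3}$$

There is a passage of length $a$ whose sum is $O(L_n)$. For regular $\Psi$, take any $t_0\in Q$ whose forward orbit avoids $0$, and apply (5.1) to
$$S_{aq}\Psi=S_{q_{n+1}}\Psi-(S_{q_{n-1}}\Psi)\circ g^{aq}.$$
For $\Psi=\log g'$, choose $t_0\in Q$ with $(H^a)'(t_0)=u_{n+1}/|Q|$. The logarithm of this ratio is $O(L_n)$, by (4.4).

Applying (5.3) to this passage gives $|\Psi_n(t_*)|\le C(L_n+\log(1+a))/a$. Insert this in (5.3). Since $m\le a$, concavity gives $\frac ma\log(1+a)\le\log(1+m)$, and the lemma follows. ∎

**Proposition 11.** *Let $N\ge2$ and suppose $g^ix\ne0$ for $0\le i<N$. Then $|S_N\Psi(x)|\le C\mathcal R(N)$ for every regular $\Psi$, and*
$$-C\mathcal R(N)\le\log(g^N)'(x)\le C\mathcal R(N)+C\max_{i<N}\log\frac1{|g^ix|}. \tag{5.4}$$

*Proof.* We prove the two bounds in (5.4) for $S_N\Psi$, with $\Psi$ of either kind. For regular $\Psi$, the lower bound applied to $\pm\Psi$ then gives the first assertion. By continuity we may assume that the whole forward orbit of $x$ avoids $0$.

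A *run* of level $n$ consists of $m$ consecutive steps of $H_n$, each starting in $Y_n\setminus Y_{n+1}=[u_{n+1},u_{n-1})$. Its first $m-1$ starting points form a passage. By Lemma 10, and by (5.2) for the last step, the sum of $\Psi$ along a run is
$$O\big(L_n+\log(1+m)\big),\qquad\text{where } m\le\min\{a_{n+1}+1,\ N/q_n\}. \tag{5.5}$$

*Decomposition.* By minimality of the rotation, orbit segments that avoid $Y_{n_0}$ have bounded length. For segments of bounded length the desired bounds follow from Lemma 1(a).

So assume that the points $g^ix$, $0\le i\le N$, meet $Y_{n_0}$. Let $n_1$ be the largest $n$ such that they meet $Y_n$. For $n_0\le n\le n_1$, let $i_n$ and $j_n$ be the first and last times at which they do. The time interval $[0,N)$ splits into the following pieces:

- the pieces $[0,i_{n_0})$ and $[j_{n_0},N)$, which have bounded length;
- the pieces $[i_n,i_{n+1})$ for $n<n_1$, which are runs of level $n$, and $[i_{n_1},j_{n_1})$, which is a run of level $n_1$;
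- the pieces $[j_{n+1},j_n)$ for $n<n_1$, each of which is empty or consists of a single return to $Y_n$ followed by a possibly empty run of level $n$.

A nonempty piece of level $n$ has length at least $q_{n-1}$. So only levels $n\le n(N)+1$ contribute.

*Runs.* There are at most two runs at each level. Since $a_1\cdots a_n\le q_n$, the logarithmic terms in (5.5) sum to $O(\log N)$. The terms $L_n$ sum to $O(\mathcal R(N))$, by Proposition 8.

*Single returns.* Let these occur at levels $k_1<\dots<k_l$ and start at points $z_1,\dots,z_l$. Apply (5.2) at level $k_i$ or $k_i-1$, according to the side of $z_i$. The $i$th return contributes an amount between
$$-CL_{k_i}\qquad\text{and}\qquad CL_{k_i}+C\log^+(u_{k_i}/|z_i|).$$
This completes the lower bound.

For $i<l$, the point $z_i$ occurs at time $j_{k_i+1}=j_{k_{i+1}}>j_{k_{i+1}+1}$. So it lies in $Y_{k_{i+1}}\setminus Y_{k_{i+1}+1}$, and
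$$\log^+(u_{k_i}/|z_i|)\le\sum_{k=k_i+1}^{k_{i+1}+1}|d_k| .$$
Each $|d_k|$ appears at most twice in these sums, so their total is $O(\mathcal R(N))$. The term with $i=l$ is at most $\max_{i<N}\log(1/|g^ix|)$. This proves the upper bound. ∎

## 6. Proofs of Theorems A and B

### 6.1. Reduction to the Jacobian

Let
$$J_t(x)=\det D\phi_t(x)=\exp\int_0^t\operatorname{div}X(\phi_ux)\,du .$$
Let $\Phi=|\det(X,\partial_x)|$, a positive smooth function on $\Sigma$. The map $D\phi_{\tau(x)}$ sends $X$ to $X$, and it sends $\partial_x$ to $g'(x)\partial_x$ modulo $X$. Therefore
$$J_{\tau(x)}(x)=g'(x)\,\Phi(gx)/\Phi(x). \tag{6.1}$$

The gaps are disjoint, so Lemma 2 and the Koebe principle apply to every iterate of $g$ on $U$. They give
$$(g^k)'(x)\le C_x|I_{k+1}|\le C_x\qquad(x\in\operatorname{int}U,\ k\ge0). \tag{6.2}$$

Apply (5.1) to the truncations $\min\{\log g',M\}$ at such a point $x$. Letting $n\to\infty$ and then $M\to\infty$, we see that $\log g'\in L^1(\mu)$ and $\mu(\log g')\le0$. Integrating the lower bound in (5.4) gives $\mu(\log g')\ge0$, because $\mathcal R(N)=o(N)$. By (6.1), we recover the fact from [Y] that
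$$\nu(\operatorname{div}X)=0 .$$

Fix $x\in\Sigma$ and $T>0$. Let $T_k=S_k\tau(x)$, and let $N$ be the largest $k$ with $T_k\le T$. Then $N\le CT$. Put
$$\tau^*=\max\{\tau(x),\dots,\tau(g^{N-1}x),\ T-T_N\}.$$
By Lemma 1(d),
$$1+\tau^*\asymp1+D_T(x). \tag{6.3}$$
Lemma 1(c), applied to $\operatorname{div}X-\Delta$, gives
$$\log J_t(x)-\log J_{T_k}(x)=\Delta\,(t-T_k)+O(1)\qquad(T_k\le t\le T_{k+1}). \tag{6.4}$$

Let $\psi$ be $1$-Lipschitz and put
$$\psi_0=\psi-\nu(\psi)-\frac{\psi(p_s)-\nu(\psi)}{\Delta}\operatorname{div}X .$$
Then $\psi_0(p_s)=0$, $\nu(\psi_0)=0$ and $\operatorname{Lip}\psi_0\le C$. By Lemma 1(c), the integral of $\psi_0$ over one return is a bounded multiple of a regular function, and its integral over $[T_N,T]$ is bounded. Proposition 11 gives
$$\int_0^T\psi(\phi_tx)\,dt-T\nu(\psi)=\frac{\psi(p_s)-\nu(\psi)}{\Delta}\log J_T(x)+O\big(\mathcal R(N+2)\big).$$

We bound $|\log J_T(x)|$ using (5.4), (6.1), (6.4) and Lemma 1(b). The same bounds hold at all earlier times, so
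$$E_T(x)\le C\big(\mathcal R(N+2)+\tau^*\big). \tag{6.5}$$
In the other direction, the observable $\operatorname{div}X$ gives
$$E_T(x)\ge c\max_{t\le T}|\log J_t(x)|. \tag{6.6}$$

### 6.2. Proof of Theorem A

Moving $x$ by a fixed time along its orbit changes $E_T(x)$ by a bounded amount. So we may assume $x\in\operatorname{int}U$.

*Upper bound.* We have $g^ix\in I_{i+1}$. For $i\le N$ these gaps are disjoint from $Y_{n(N)+1}$. By Lemma 1(b) and Proposition 8, $\tau^*\le C\mathcal R(T)$. Now (6.5) gives $E_T(x)\le C\mathcal R(T)$.

*Lower bound.* Summing (6.4) and using (6.1) and (6.2), we get
$$\Delta T_k\le\log J_{T_k}(x)+Ck\le C_xk .$$
Hence $N\ge c_xT$ for large $T$.

Since the gaps are disjoint, some $k\le N$ satisfies $|I_{k+1}|\le1/N$. For $k=q_{n(N)}-1$, (2.5) and Proposition 8 give
$$|I_{k+1}|\le u_{n(N)-2}\le e^{-cR_{n(N)}} .$$
Apply (6.1) and (6.2) at these two indices. We obtain
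$$\max_{t\le T}|\log J_t(x)|\ge c\,\mathcal R(N)-C_x\ge c_x\mathcal R(T)$$
for large $T$. With (6.6), this proves the theorem. ∎

### 6.3. Proof of Theorem B

*The inequalities.* By (6.4), $\log J_t(x)$ changes by $\Delta\tau^*+O(1)$ over some subinterval of $[0,T]$. The lower bound follows from (6.3) and (6.6).

For the upper bound, by (6.3) and (6.5) it suffices to show $R_n\le C(1+\tau^*)$ for $n=n(N)$. We may assume that $n$ is large. Every orbit of the rotation by $-\rho$ meets $h(\overline{Y_{n-1}})$ within $q_{n-1}<N$ steps. This arc lies in the interior of $h(\overline{Y_{n-3}})$. So $g^ix\in Y_{n-3}$ for some $i<N$. Lemma 1(b) and Proposition 8 then give $\tau^*\ge cR_n-C$, as required.

*The basin.* For $x\in\Sigma$ we now have
$$x\in B(\nu)\iff E_T(x)=o(T)\iff D_T(x)=o(T).$$
The last condition is equivalent to $\frac1t\log\operatorname{dist}(\phi_tx,p_s)\to0$. Both this condition and membership in $B(\nu)$ are invariant under the flow. The formula for $B(\nu)$ is evident for the three orbits that miss $\Sigma$.

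*The dimension.* Suppose $x\in\Sigma$ is none of the points $f^k(0)$, $k\ge0$, and $\log|g^kx|=o(k)$. Then $\tau^*=o(T)$, so $x\in B(\nu)$. Therefore, apart from a countable set,
$$\Sigma\setminus B(\nu)\subset\bigcup_{j\ge1}\ \limsup_{k\to\infty}f^k\big([-e^{-k/j},e^{-k/j}]\big).$$

The map $f^k$ is continuous and piecewise smooth, with derivative either $0$ or $1/((g^k)'\circ f^k)$. By (5.4), its Lipschitz constant is at most $e^{C\mathcal R(k)}=e^{o(k)}$. The displayed arcs thus have length at most $e^{-k/j+o(k)}$. Every positive power of these lengths is summable in $k$, so $\Sigma\setminus B(\nu)$ has Hausdorff dimension $0$.

Apart from three orbits, the complement of $B(\nu)$ is the image of $(\Sigma\setminus B(\nu))\times\mathbb R$ under the locally Lipschitz map $(x,t)\mapsto\phi_tx$. Its dimension is therefore at most $1$. It contains the stable manifold of $p_s$, so its dimension is exactly $1$. ∎

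## References

[FM] E. de Faria, W. de Melo, *Rigidity of critical circle mappings I*, J. Eur. Math. Soc. 1 (1999).

[GJSTV] J. Graczyk, L. B. Jonker, G. Świątek, F. M. Tangerman, J. J. P. Veerman, *Differentiable circle maps with a flat interval*, Comm. Math. Phys. 173 (1995), 599–622.

[IY] Yu. S. Il'yashenko, S. Yu. Yakovenko, *Finitely-smooth normal forms of local families of diffeomorphisms and vector fields*, Russian Math. Surveys 46 (1991).

[MMY] S. Marmi, P. Moussa, J.-C. Yoccoz, *The cohomological equation for Roth-type interval exchange maps*, J. Amer. Math. Soc. 18 (2005).

[MP] L. Marchese, L. Palmisano, *Higher genus Cherry flows and full families of GIETs*, arXiv:2608.30965.

[MS] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[MSMM] M. Martens, S. van Strien, W. de Melo, P. Mendes, *On Cherry flows*, Ergodic Theory Dynam. Systems 10 (1990).

[P1] L. Palmisano, *On physical measures for Cherry flows*, arXiv:1410.6269.

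[P2] L. Palmisano, *A phase transition for circle maps and Cherry flows*, arXiv:1203.6301.

[P3] L. Palmisano, *Unbounded regime for circle maps with a flat interval*, arXiv:1403.7794.

[SV] R. Saghin, E. Vargas, *Invariant measures for Cherry flows*, arXiv:1110.1117.

[Y] J. Yang, *Cherry flow: physical measures and perturbation theory*, arXiv:1502.06179.
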